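\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{mainthm}{Main Theorem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ord}{\operatorname{ord}}

\title{Elliptic Dedekind Domains from a Nodal Cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
P.~L.~Clark proved that each abelian group occurs as the class group of an
elliptic Dedekind domain which is also the integral closure of a PID in a
separable quadratic extension. We deduce this theorem from a short
computation on the curve $y^2=x^3+x^2+t$ over a field of Laurent series.
The proof needs no transfinite induction, no facts about endomorphisms of
elliptic curves, and no determination of a Mordell--Weil group.
\end{abstract}

\maketitle

\noindent
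Terminology: We write $\Pic(R)$ for the \textbf{ideal class group} of a
Dedekind domain $R$, and ``prime'' means ``nonzero prime ideal.'' If $E$ is
an elliptic curve over a field $k$, with origin $O$, then its
\textbf{standard affine ring} $k[E]$ is the coordinate ring of
$E\setminus\{O\}$, and $k(E)$ is the fraction field of $k[E]$. A Dedekind
domain $R$ is \textbf{elliptic} if $k[E]\subset R\subset k(E)$ for some
$k$ and $E$.

\section{Introduction}

\noindent
No restriction can be placed on the class group of a Dedekind domain:
Claborn \cite{Claborn66} realized all abelian groups in 1966, by way of
Krull domains. Leedham-Green \cite{LG} then realized them by integral
closures of PIDs in quadratic extensions. Elliptic curves entered the
subject with Rosen \cite{Rosen73,Rosen76}, whose method has two ingredients.

\medskip\noindent
Fact I. The groups $E(k)$ and $\Pic(k[E])$ are isomorphic.

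\medskip\noindent
Fact II. Each quotient of $\Pic(k[E])$ is the class group of a ring between
$k[E]$ and $k(E)$.

\medskip\noindent
The difficulty is to find groups $E(k)$ with enough quotients. Rosen
obtained all countable groups with the help of Serre's open image theorems,
and asked about the uncountable ones. Clark \cite{Clark} settled the
question with the following result, which contains the theorems of Claborn
and Leedham-Green just mentioned.

\begin{mainthm}[Clark]
Let $A$ be any abelian group. \\
a) Some elliptic Dedekind domain $R$ has $\Pic(R)\cong A$. \\
b) Such an $R$ can be found which is also the integral closure of a PID in
a separable quadratic extension of its fraction field.
\end{mainthm}

\noindent
Clark's is the only earlier proof of the full statement that we know. It
starts from a curve over $\Q$ with no complex multiplication and with
$E(\Q)=0$, the latter being quoted from Kolyvagin. It shows that replacing
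a ground field $K$ by $K(E)$ enlarges the group of points by a copy of the
endomorphism ring of $E$. This step is iterated transfinitely, and a
continuity lemma together with a criterion for freeness shows that the
resulting group of points is free of the desired rank. Part b) is a further
argument with the invariants of an involution. The appeal to Kolyvagin is
only a convenience, but the endomorphism ring and the passage to a limit of
function fields are the substance of that proof.

We keep Rosen's framework and make two changes. First, we dispense with the
tower of fields. For $E\colon y^2=x^3+x^2+t$ over $k=F((t))$, the leading
coefficient of $(y+x)/(y-x)$ maps $E(k)$ homomorphically onto $F^\times$,
as one checks from the relations between the roots and coefficients of a
cubic. If $F$ is a rational function field in enough variables, then
$F^\times$ visibly maps onto $A$. Second, we obtain $R$ from $k[E]$ by
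inverting polynomials in $x$ alone. This makes part b) immediate and
removes the need for the theory of general overrings.

The homomorphism itself is classical. It is reduction modulo $t$, followed
by the identification of the smooth points of the nodal cubic
$y^2=x^3+x^2$ with the multiplicative group
\cite[Props.~III.2.5 and VII.2.1]{Silverman}, and it can also be read off
from Tate's uniformization. We use none of these results. What seems to be
new is the application of this map to Rosen's question. Our PID is of the
kind that appears at the end of Clark's proof as a ring of invariants, and
the role played by the symmetry $H=-H$ of a subgroup $H \subset E(k)$ was
noted by him. We do not recover his auxiliary result that every free
abelian group is itself a group $E(k)$, which the Main Theorem does not
require.

In \S 2 we prove Facts I and II, the second in a form that includes part
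b). We assume only the basic ideal theory of Dedekind domains, the chord
and tangent law, and (for Fact I) the Riemann--Roch theorem. The
construction is in \S 3.

\section{Preliminaries}

\subsection{Localization}

The following is the Dedekind case of a theorem of Nagata
\cite[Cor.~7.2]{Fossum}; see also \cite{Claborn65}.

\begin{lemma}\label{loc}
Let $B$ be a Dedekind domain and $T\subset B\setminus\{0\}$ a
multiplicative set. The class group of the Dedekind domain $T^{-1}B$ is the
quotient of $\Pic(B)$ by the subgroup generated by the classes of the
primes that meet $T$.
\end{lemma}

\begin{proof}
In each ring, the group of fractional ideals is free abelian on the primes.
The homomorphism $I\mapsto T^{-1}I$ sends the primes meeting $T$ to the
unit ideal, and the remaining primes bijectively to the primes of
$T^{-1}B$. So it is surjective, with kernel generated by the primes meeting
$T$. It also maps the principal fractional ideals of $B$ onto those of
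$T^{-1}B$, and the lemma follows.
\end{proof}

\subsection{Elliptic domains}

Let $k$ be a field of characteristic $0$, and let $E$ be the elliptic curve
$y^2=f(x)$, where $f\in k[x]$ is a monic cubic with distinct roots. Thus
$k[E]=k[x]\oplus k[x]y$, and $k(E)/k(x)$ is a separable quadratic
extension. A point $P=(a,b)\in E(k)$ has negative $-P=(a,-b)$ and
determines the prime $\pp_P=(x-a,\,y-b)$ of $k[E]$. Put $\pp_O=k[E]$.
Here is Fact I with its usual proof (cf.\
\cite[Prop.~III.3.4]{Silverman}).

\begin{lemma}\label{abel}
The ring $k[E]$ is a Dedekind domain, and $P\mapsto[\pp_P]$ is an
isomorphism $E(k)\to\Pic(k[E])$.
\end{lemma}

\begin{proof}
The affine curve $E\setminus\{O\}$ is nonsingular, so $k[E]$ is Dedekind
and its fractional ideals correspond to the divisors on $E\setminus\{O\}$.
Each of these extends uniquely to a divisor of degree $0$ on $E$. This
identifies $\Pic(k[E])$ with the group of divisor classes of degree $0$,
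and $[\pp_P]$ with the class of $(P)-(O)$. If $\Delta$ has degree $0$, then
by Riemann--Roch $\Delta+(O)$ is equivalent to exactly one effective
divisor, which has degree $1$ and so is a rational point. Hence our map is
bijective. It is additive because the equation of a line cutting $E$ in
$P_1,P_2,P_3$ has divisor $(P_1)+(P_2)+(P_3)-3(O)$.
\end{proof}

\begin{prop}\label{quot}
Let $H$ be a subgroup of $E(k)$, and let $T\subset k[x]$ be the
multiplicative set generated by the polynomials $x-a$ with
$(a,b)\in H\setminus\{O\}$. Then $R=T^{-1}k[E]$ is an elliptic Dedekind
domain with $\Pic(R)\cong E(k)/H$, and it is the integral closure of the
PID $D=T^{-1}k[x]$ in $k(E)$.
\end{prop}

\begin{proof}
Let $P=(a,b)\in H\setminus\{O\}$. A prime of $k[E]$ containing $x-a$ also
contains $f(x)-f(a)=(y-b)(y+b)$, so it is $\pp_P$ or $\pp_{-P}$. Since
$H=-H$, the primes meeting $T$ are exactly the $\pp_P$ with
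$P\in H\setminus\{O\}$. Lemmas \ref{loc} and \ref{abel} now give
$\Pic(R)\cong E(k)/H$. The ring $R=D\oplus Dy$ is integral over $D$ and
integrally closed in its fraction field $k(E)$, which is the last
assertion.
\end{proof}

\section{Proof of the Main Theorem}

\noindent
Let $F$ be a field of characteristic $0$, let $k=F((t))$, and let $v$ be
the $t$-adic valuation on $k$. For $g\in k^\times$, let $\ell(g)$ be the
coefficient of the lowest order term of $g$. Then
$\ell\colon k^\times\to F^\times$ is a homomorphism. The cubic $x^3+x^2+t$
has discriminant $-t(4+27t)\neq0$, so
\[ E\colon\ y^2=x^3+x^2+t \]
is an elliptic curve over $k$.

\begin{prop}\label{node}
There is a surjective homomorphism $\rho\colon E(k)\to F^\times$ given by
\[ \rho(O)=1,\qquad \rho(a,b)=\frac{\ell(b+a)}{\ell(b-a)}. \]
\end{prop}

\begin{proof}
Every point $(a,b)\in E(k)$ has $v(a)\le0$, since otherwise the square
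$b^2=a^3+a^2+t$ would have valuation $1$. In particular
$(b+a)(b-a)=a^3+t\neq0$, so $\rho$ is well defined. Clearly
$\rho(-P)=\rho(P)^{-1}$.

To see that $\rho$ is a homomorphism, it therefore suffices to show that
$\rho(P_1)\rho(P_2)\rho(P_3)=1$ whenever three affine points
$P_i=(a_i,b_i)$ of $E(k)$ have sum $O$. Such points are cut out, with
multiplicity, by a line $y=mx+c$ with $m,c\in k$:
\[ (x-a_1)(x-a_2)(x-a_3)=x^3+x^2+t-(mx+c)^2. \]
So the elementary symmetric functions of the $a_i$ are
\[ e_1=m^2-1,\qquad e_2=-2mc,\qquad e_3=c^2-t. \]
For either choice of sign, put $n=m\pm1$. Then $b_i\pm a_i=c+na_i$, and
\begin{align*}
\prod_{i=1}^3(b_i\pm a_i)&=c^3+c^2ne_1+cn^2e_2+n^3e_3\\
 &=c^3+c^2n\bigl((m-n)^2-1\bigr)-tn^3\;=\;c^3-tn^3.
\end{align*}
As all $v(a_i)\le0$, we have $v(e_3)\le0$ and $v(e_3)\le v(e_2)$. The first
inequality gives $v(c^2)=v(e_3)\le0$, and the second then gives
$v(c)\le v(m)$. Hence $v(c)\le v(n)$, and so $\ell(c^3-tn^3)=\ell(c)^3$.
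This value is the same for both signs, whence
$\rho(P_1)\rho(P_2)\rho(P_3)=1$.

For surjectivity, let $z\in F\setminus\{0,\pm1\}$, and put
$s=(z+1)/(z-1)$ and $a=s^2-1$. Both lie in $F^\times$. By the binomial
series, $a^3+a^2+t=(sa)^2+t$ has a square root $b\in F[[t]]$ with constant
term $sa$, and then
\[ \rho(a,b)=\frac{sa+a}{sa-a}=\frac{s+1}{s-1}=z. \]
The image of $\rho$, being a group, also contains $1$ and $-1=(-2)/2$.
\end{proof}

\noindent
Now let $A$ be an abelian group. Take $F=\Q(z_\alpha:\alpha\in A)$, with
one indeterminate for each element of $A$, and define
\[ \pi\colon F^\times\to A,\qquad
   \pi(g)=\sum_{\alpha\in A}\ord_{z_\alpha}(g)\,\alpha, \]
where $\ord_{z_\alpha}(g)$ is the exponent of $z_\alpha$ in the
factorization of $g$. The sum is finite because $g$ involves only finitely
many variables. The map $\pi$ is a homomorphism, and it is surjective since
$\pi(z_\alpha)=\alpha$. By Proposition \ref{node}, the subgroup
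$H=\ker(\pi\circ\rho)$ satisfies $E(k)/H\cong A$. By Proposition
\ref{quot},
\[ R=k\bigl[x,\sqrt{x^3+x^2+t}\,\bigr]
   \Bigl[\frac1{x-a}:(a,b)\in H\setminus\{O\}\Bigr] \]
is an elliptic Dedekind domain with $\Pic(R)\cong A$, and it is the
integral closure of a PID in the separable quadratic extension
$k(E)/k(x)$. This proves both a) and b). \qed

\medskip\noindent
Remark 1: No point of $E(k)$ has $a=0$, so $R/xR\cong k[y]/(y^2-t)$, which
is a field. Thus $xR$ is a prime, and $R$ is not a field even when $A=0$.
Each nontrivial ideal class contains a prime $\pp_PR$ with $P\notin H$. So
every class contains a prime, that is, $R$ is \emph{replete} in the sense
of \cite{Clark}.

\medskip\noindent
Remark 2: The use of Laurent series need not make $R$ large. For each
$\alpha \in A$, the proof of Proposition \ref{node} supplies a point
$P_\alpha$ with $\rho(P_\alpha)=z_\alpha$. Let $k_0\subset k$ be the
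subfield generated by $t$ and the coordinates of these points. Then
$\pi\circ\rho$ already maps $E(k_0)$ onto $A$, and Proposition \ref{quot}
over $k_0$ gives a ring as in the Main Theorem of cardinality
$\max(|A|,\aleph_0)$.

\end{document}
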